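# Endpoint variation and jump inequalities for Stein–Wainger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study singular integrals modulated by $e^{iu|t|^\alpha}$, with variation taken in $u$. We determine exactly when the strong and weak $L^p$ bounds for the $r$-variation ($r>2$) and the $L^p$ jump inequality ($r\ge2$) hold, in every dimension and for every $\alpha>0$, $\alpha\neq1$. On the critical line, both the weak-type variation bound and the strong-type jump inequality hold. The only exception is the jump inequality with $r=2$ in dimension one. It fails for every $p$, and for $p\ge2$ the sharp loss for counting up to $N$ jumps is $\sqrt{\log\log N}$.

## 1. Results

Fix $n\ge1$ and $\alpha>0$ with $\alpha\ne1$. Let $K(t)=\Omega(t)|t|^{-n}$, where $\Omega\not\equiv0$ is real, smooth away from $0$, homogeneous of degree $0$, and has mean zero on the sphere. For Schwartz $f$ put
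$$\mathcal H^{(u)}f(x)=\mathrm{p.v.}\int_{\mathbb R^n}f(x-t)e^{iu|t|^\alpha}K(t)\,dt,\qquad u\in\mathbb R.$$
For a function $F$ of a real variable, let
$$V^r(F)=\sup_{u_0<\dots<u_N}\Big(\sum_i|F(u_i)-F(u_{i-1})|^r\Big)^{1/r}.$$
Let $N_\lambda(F)$ be the supremum of those $N$ for which there are $s_1<t_1<\dots<s_N<t_N$ with $|F(t_i)-F(s_i)|>\lambda$ for all $i$. Applied to $u\mapsto\mathcal H^{(u)}f(x)$, these define $V^r\mathcal Hf(x)$ and $N_\lambda\mathcal Hf(x)$. We consider the inequalities
$$\|V^r\mathcal Hf\|_p\lesssim\|f\|_p,\tag{1.1}$$
$$\sup_{\lambda>0}\|\lambda(N_\lambda\mathcal Hf)^{1/r}\|_p\lesssim\|f\|_p.\tag{1.2}$$
The critical exponent is $p_r=nr/(nr-1)$. Thus $p\ge p_r$ means $r\ge p'/n$.

**Best previous results.** The maximal operator $\sup_u|\mathcal H^{(u)}f|$ goes back to Stein and Wainger [SW].

- For $\alpha>1$, Guo, Roos and Yung [GRY] proved (1.1) for $r>2$ and $p>p_r$, and showed that it fails for $p<p_r$. They also proved (1.2) for $r=2$, $n\ge2$ and $p>p_2$.
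- For $n\ge2$, Wan [W] extended these results to a class of radial phases that includes $0<\alpha<1$. Wan also proved that $V^r\mathcal H$ is of restricted weak type $L^{p_r,1}\to L^{p_r,\infty}$ for $n\ge2$ and $r>2$, and conjectured the same for $n=1$.

**Theorem 1.** Let $1<p<\infty$.

**(a)** Let $2<r<\infty$. The bound $\|V^r\mathcal Hf\|_{p,\infty}\lesssim\|f\|_p$ holds if and only if $p\ge p_r$, and (1.1) holds if and only if $p>p_r$. At $p=p_r$, the target $L^{p,\infty}$ cannot be replaced by any $L^{p,q}$ with $q<\infty$.

**(b)** Let $2\le r<\infty$. Then (1.2) holds if and only if $p\ge p_r$ and $(n,r)\ne(1,2)$.

**Theorem 2.** Let $n=1$ and $2\le p<\infty$. Let $B_p(N)$ be the best constant in
$$\sup_{\lambda>0}\big\|\lambda\min(N_\lambda\mathcal Hf,N)^{1/2}\big\|_p\le B_p(N)\|f\|_p.$$
Then $B_p(N)\approx\sqrt{\log\log N}$ for $N\ge16$.

**What is new.**

1. For $n\ge2$, restricted weak type is improved to weak type.
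2. For $n=1$, Wan's conjecture for the phases $|t|^\alpha$ is proved in this stronger form. The case $n=1$, $\alpha<1$ is not covered by [GRY] or [W] even away from the endpoint.
3. The strong-type jump inequality is proved on the critical line, including the corner $r=2$, $p=\frac{2n}{2n-1}$ for $n\ge2$.
4. The hypothesis $n\ge2$ in the jump inequality of [GRY] is shown to be necessary, and the sharp substitute for $n=1$ is found.

We do not treat the non-homogeneous phases of [W]. Besides textbook tools, we quote one theorem from [JSW] and one from [H]. Each is stated where it is used.

Constants may depend on $n,\alpha,\Omega$ and the exponents. The letter $\epsilon$ denotes a positive constant that may change from line to line. We write $\mathcal M$ for the Hardy–Littlewood maximal operator, and $P_k$ for smooth Littlewood–Paley projections to $|\xi|\approx2^k$.

## 2. Reduction to dyadic oscillations

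We often use $N_{\lambda+\lambda'}(F+G)\le N_\lambda(F)+N_{\lambda'}(G)$. The function $\mathcal H^{(u)}f(x)$ is continuous in $u$, and $\mathcal H^{(-u)}f=\overline{\mathcal H^{(u)}\bar f}$. So for the upper bounds we may take $u=2^{-\alpha w}$ with $w\in\mathbb R$.

Choose a smooth $\varphi$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}s)=1$ for $s>0$. Put $\psi(s)=s^{-n}\varphi(s)$. For $j\ge1$ define
$$R=R_j=2^{\alpha j},\qquad K_j(t)=e^{iR|t|^\alpha}\Omega(t)\psi(|t|),\qquad A_{j,w}f(x)=\int f(x-2^wt)K_j(t)\,dt.$$
We write $A_jf(x)$ for the function $w\mapsto A_{j,w}f(x)$.

Let $\Psi(s)=e^{is^\alpha}\sum_{j\le0}\varphi(2^{-j}s)$ and $T_\rho f(x)=\int_{|t|>\rho}f(x-t)K(t)\,dt$. Then
$$\mathcal H^{(u)}f=\mathcal L_wf+\sum_{j\ge1}A_{j,w+j}f,\qquad \mathcal L_wf=\mathcal H^{(0)}f+\int_0^2\Psi'(v)\,T_{2^wv}f\,dv.\tag{2.1}$$

By [JSW, Theorem 1.2 and Lemma 2.1], for all $1<p<\infty$ the family $(T_\rho)_{\rho>0}$ satisfies (1.1) for $r>2$ and (1.2) for $r=2$.

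The family $(\mathcal L_w)$ satisfies the same bounds. For the variation this holds because $\Psi'\in L^1$. For jumps, put $\lambda'=\lambda/(2\|\Psi'\|_1)$. If $\mathcal Lf(x)$ has $N$ jumps larger than $\lambda$, then for some $v$ the corresponding increments of $T_{2^wv}f(x)$ have total size greater than $2N\lambda'$. Therefore
$$N_\lambda(\mathcal Lf)\le\sum_{k\ge0}2^{k+1}N_{2^k\lambda'}(Tf).$$
Taking square roots and $L^p$ norms gives a convergent geometric series.

Let $\mathcal J$ be the set of closed dyadic intervals of length at most $1$. For $J\in\mathcal J$ put
$$o_J(F)=\sup_{w,w'\in J}|F(w)-F(w')|\quad(|J|<1),\qquad o_J(F)=2\sup_J|F|\quad(|J|=1).$$

**Lemma 3.** We have $V^r(F)^r\lesssim\sum_Jo_J(F)^r$ and $N_{2\lambda}(F)\lesssim\#\{J:o_J(F)>\lambda\}$.

*Proof.* Given $a<b$, choose $J\ni a$ and $J'\ni b$ of equal length as follows. If $b-a>1/2$, take length $1$. Otherwise take them equal or adjacent, with $|J|/2<b-a\le|J|$. In both cases $|F(b)-F(a)|\le o_J(F)+o_{J'}(F)$ and $b-a>|J|/2$. A family of non-overlapping intervals $[a,b]$ therefore uses each $J$ at most four times. ∎

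Define
$$b_Jf(x)=\sum_{j\ge1}o_{J+j}(A_jf(x)),\qquad S_rf=\Big(\sum_J(b_Jf)^r\Big)^{1/r},\qquad X_\lambda f=\#\{J:b_Jf>\lambda\}.$$

**Proposition 4.** Let $2\le r<\infty$, $(n,r)\neq(1,2)$, and $f\in L^1\cap L^\infty$.

(i) For $2\le p<\infty$, we have $\|S_rf\|_p\lesssim\|f\|_p$.

(ii) For $p=p_r$, we have $\|S_rf\|_{p,\infty}+\sup_\lambda\|\lambda(X_\lambda f)^{1/r}\|_p\lesssim\|f\|_p$.

Here $p_r<2$. By Marcinkiewicz interpolation, $S_r$ is then bounded on $L^p$ for all $p_r<p<\infty$. Also $\lambda(X_\lambda f)^{1/r}\le S_rf$. So Proposition 4, Lemma 3 and (2.1) give all the positive assertions of Theorem 1.

## 3. Basic estimates

The estimates below are uniform when $\psi$ ranges over a $C^\infty$-bounded set of functions supported in $[1/2,2]$. They therefore also apply to $\tilde A_{j,w}=R^{-1}\partial_wA_{j,w}$, which has the same form as $A_{j,w}$.

For $w\in[m,m+1]$, the kernel of $A_{j,w}$ is supported in $|t|\le2^{m+2}$. It is $O(2^{-mn})$, and its gradient is $O(R2^{-m(n+1)})$. We call these facts the *kernel bounds*.

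If $R|J|\le1$, we write $F(w)-F(w')=\int_{w'}^wF'$. If $R|J|\ge1$ and $w\in J$, we choose an interval $J'\subset J$ of length $1/R$ containing $w$, and write
$$F(w)=R\int_{J'}F+\int_{J'}\vartheta F',\qquad|\vartheta|\le1.\tag{3.1}$$
It follows that for $1\le q<\infty$,
$$o_J(A_jf)^q\lesssim\min(1,R|J|)^{q-1}\,R\int_J\big(|A_{j,w}f|^q+|\tilde A_{j,w}f|^q\big)\,dw.\tag{3.2}$$
When $R|J|\ge1$, this also bounds $\sup_J|A_jf|^q$.

The Hessian of $|t|^\alpha$ is nondegenerate, and $\widehat{K_j}(0)=0$. Stationary phase for $|\eta|\approx R$, and integration by parts elsewhere, give
$$|\widehat{K_j}(\eta)|\lesssim R^{-n/2}\min(|\eta|/R,\;R/|\eta|).\tag{3.3}$$

We also have the pointwise estimate
$$R\int_m^{m+1}|A_{j,w}f(x)|^2\,dw\lesssim2^{-mn}\int_{|t|\le2^{m+2}}|f(x-t)|^2\,dt.\tag{3.4}$$
To see it, let $F(y)=\int_{S^{n-1}}f(x-2^y\theta)\Omega(\theta)\,d\theta$. Then
$$A_{j,w}f(x)=\log2\int F(w+y)e^{iR2^{\alpha y}}\psi(2^y)2^{ny}\,dy.$$
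This is a convolution in $w$ whose multiplier is $O(R^{-1/2})$, by van der Corput's lemma. Only the values of $F$ on $[m-1,m+2]$ matter, so Plancherel's theorem gives (3.4).

Put $\|f\|_{j,m}^2=\sum_k2^{-|k+m-\alpha j|/2}\|P_kf\|_2^2$. The sum of these quantities over $j$ alone, or over $m$ alone, is $O(\|f\|_2^2)$.

**Lemma 5.** Let $J\subset[m,m+1]$ and $D=R|J|$. Put $\beta=1/2$ if $n\ge2$, and $\beta=3/8$ if $n=1$. Then
$$\|o_J(A_jf)\|_2\lesssim R^{-n/2}\min(D,D^\beta)\|f\|_{j,m}.$$
If $D\ge1$, the same bound holds for $\sup_J|A_jf|$.

*Proof.* By (3.2) and (3.3), the contribution of $P_kf$ is at most
$$CR^{-n/2}\min(D,D^{1/2})\,2^{-|k+m-\alpha j|}\|P_kf\|_2.$$
We claim that for $n=1$ and $D\ge1$,
$$\big\|\sup_J|A_jf|\big\|_2\lesssim R^{-1/2}D^{1/4}\|f\|_2.\tag{3.5}$$
In that case we take the geometric mean of the two bounds. In all cases the lemma follows by summing in $k$ with the Cauchy–Schwarz inequality.

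To prove (3.5), scale to $m=0$, linearize the supremum, and use $TT^*$ as in [SW]. With $z=x-x'$, the kernel of $TT^*$ is $\int e^{iR\theta(t)}a(t)\,dt$, where
$$\theta(t)=\rho|t+z|^\alpha-\rho'|t|^\alpha,\qquad\rho,\rho'\approx1,\qquad|\rho-\rho'|\lesssim|J|.$$
The amplitude $a$ is uniformly smooth and supported where $|t|,|t+z|\approx1$. The identity
$$t\theta''-(\alpha-1)\theta'=-\alpha(\alpha-1)\rho z|t+z|^{\alpha-2}$$
shows that $|\theta'|+|\theta''|\gtrsim|z|$. For $z\ne0$, the function $\theta''$ is constant or has at most two zeros. So van der Corput's lemma bounds the kernel by $C(R|z|)^{-1/2}$.

If $|z|\ge C|J|$, then $|\theta'|\gtrsim|z|$ and all derivatives of $\theta$ are $O(|z|)$. In that range the kernel is $O((R|z|)^{-2})$. The resulting majorant has integral $O(R^{-1}D^{1/2})$, which proves (3.5). ∎

For $d\in\mathbb Z$ let
$$\mathcal J(j,d,m)=\{J\in\mathcal J:J\subset[m,m+1],\ 2^d\le R_j|J|<2^{d+1}\}.$$
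When $n=1$, Lemma 5 gives
$$\sum_{J\in\mathcal J(j,d,m)}\|o_J(A_jf)\|_2^2\lesssim2^{-|d|/4}\|f\|_{j,m}^2.\tag{3.6}$$
For $d\ge0$, the same holds with $\sup_J|A_jf|$ in place of $o_J(A_jf)$.

**Proof of Proposition 4(i).** It suffices to show that
$$\Big\|\Big(\sum_Jo_J(A_jf)^r\Big)^{1/r}\Big\|_p\lesssim R^{-\epsilon}\|f\|_p,\qquad2\le p<\infty.\tag{3.7}$$
Let $Gf=(\int_{\mathbb R}|A_{j,w}f|^2dw)^{1/2}$. Then $Gf\le\sum_{\kappa\in\mathbb Z}G_\kappa f$, where
$$(G_\kappa f)^2=\sum_m\int_m^{m+1}|A_{j,w}P_{\kappa-m}f|^2dw.$$
By (3.4), $\int(G_\kappa f)^2\omega\lesssim R^{-1}\int\sum_k|P_kf|^2\,\mathcal M\omega$ for every $\omega\ge0$. Hence $\|G_\kappa f\|_p\lesssim R^{-1/2}\|f\|_p$ for $2\le p<\infty$. On $L^2$, (3.3) gives the better bound $R^{-n/2}2^{-|\kappa-\alpha j|}$. Interpolating and summing, we find that $G$ has norm $O(R^{-1/2})$ on $L^p$ and $O(R^{-n/2})$ on $L^2$.

By (3.2), the operator $f\mapsto\|o_J(A_jf)\|_{\ell^2(\mathcal J)}$ therefore has norm $O(j^{1/2})$ on $L^p$, and $O(j^{1/2}R^{(1-n)/2})$ on $L^2$. This gives (3.7) for $p=2$ and $n\ge2$.

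For $n=1$, Lemma 5 applied to unit intervals gives $\|\sup_Jo_J(A_jf)\|_2\lesssim R^{-1/8}\|f\|_2$. Hölder's inequality then gives (3.7) for $p=2$ and $r>2$. Interpolation with the $O(j^{1/2})$ bound gives all $p>2$. ∎

## 4. The endpoint for $n\ge2$

Let $p=p_r$, so that $p'=nr$. Fix $q$ with $\max(n,r)<q<nr$. Then $p<q'<2$.

Let $E_\nu$ be the set where the dyadic maximal function of $f$ exceeds $2^\nu$. Let $\mathcal Q_\nu$ be the corresponding Calderón–Zygmund cubes and $g_\nu$ the corresponding good function. Put $f_\nu=g_{\nu+1}-g_\nu$ and $c_\nu=2^{\nu p}|E_\nu|$. Then $f=g_\mu+\sum_{\nu\ge\mu}f_\nu$ for every $\mu$, and
$$|f_\nu|\lesssim2^\nu1_{E_\nu},\qquad\int_Qf_\nu=0\quad(Q\in\mathcal Q_\nu),\qquad\sum_\nu c_\nu\lesssim\|f\|_p^p.$$

As in [Ch], we sort the cubes by their size relative to the kernel. Let $f_{\nu,k}$ be the restriction of $f_\nu$ to the cubes in $\mathcal Q_\nu$ of side $2^k$. For $J\subset[m,m+1]$ put
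$$b_J^\nu=\sum_{j\ge1}\sum_{i\ge0}o_{J+j}(A_jf_{\nu,m+j-i}).$$
The sets $E_\nu^*=\bigcup_{Q\in\mathcal Q_\nu}10Q$ decrease in $\nu$. By the support of the kernels,
$$b_Jf\le b_Jg_\mu+\sum_{\nu\ge0}b_J^\nu\quad\text{outside }E_\mu^*,\qquad\mu\ge0.\tag{4.1}$$

**Lemma 6.** For $1<s<q'$, $s\le a\le q$ and dyadic $M\ge1$,
$$\Big\|\Big(\sum_{|J|=1/M}(b_J^\nu)^a\Big)^{1/a}\Big\|_s\lesssim M^{1/a-n/s'}\,2^\nu|E_\nu|^{1/s}.$$

*Proof.* Fix $j$ and $m$. Put $D=R/M$, $\eta=\min(D,1/D)$, and
$$\Gamma h=\Big(\frac1M\sum_{J\subset[m,m+1],\ |J|=1/M}o_J(A_jh)^q\Big)^{1/q}.$$
The kernel bounds give an $L^1\to L^1(\ell^\infty_J)$ bound $C\min(1,D)$. Interpolate this with Lemma 5. Since $q>n\ge2$, we get
$$\|\Gamma h\|_{q'}\lesssim M^{-n/q}\min\big(D^{1-n/q},D^{(1-n)/q}\big)\|h\|_{q'}\le M^{-n/q}\eta^\epsilon\|h\|_{q'}.\tag{4.2}$$

Now take $h=f_{\nu,m-i}$, and let $Z$ be the union of its cubes. Cancellation and the kernel bounds give $\|\Gamma h\|_1\lesssim\min(1,R2^{-i})2^\nu|Z|$. Together with (4.2) and Hölder's inequality, this yields
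$$\|\Gamma h\|_s\lesssim M^{-n/s'}\eta^\epsilon\min(1,R2^{-i})^\epsilon\,2^\nu|Z|^{1/s}.$$

For a second bound, let $I$ be a dyadic cube of side $2^m$ that meets $Z$. Then $|Z\cap I|\ge2^{-in}|I|$, and $\Gamma(h1_I)$ is supported in $10I$. By Hölder's inequality and (4.2),
$$\begin{aligned}\|\Gamma(h1_I)\|_s&\lesssim|I|^{1/s-1/q'}M^{-n/q}\eta^\epsilon\,2^\nu|Z\cap I|^{1/q'}\\&\le M^{-n/s'}\eta^\epsilon(2^i/M)^{n(1/s-1/q')}\,2^\nu|Z\cap I|^{1/s}.\end{aligned}$$
The cubes $10I$ have bounded overlap. Combining the two bounds gives
$$\|\Gamma h\|_s\lesssim M^{-n/s'}\eta^\epsilon\min(2^i/M,\,1,\,R2^{-i})^\epsilon\,2^\nu|Z|^{1/s}.$$

Sum the $s$-th powers over $m$, using $\ell^s\subset\ell^a$ and the disjointness of the sets $Z$. The sum over $i$ costs $O(1+\log_+D)$, and $\sum_j\eta^\epsilon(1+\log_+D)\lesssim1$. Finally, passing from the normalized $\ell^q$ norm to the $\ell^a$ norm costs $M^{1/a}$. ∎

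**Proof of Proposition 4(ii) for $n\ge2$.** Choose $1<s_0<p<s_1<q'$ with $rs_1/p\le q$. We apply Lemma 6 with $s=s_l$, $l=0,1$, in two ways:

- **(V)** with $a=a_l=r$, writing $z=2^\nu M^{-n/p}$;
- **(J)** with $a=a_l=rs_l/p$, writing $z=2^\nu M^{-n}$.

Since $1/r=n/p'$, in either case the bound in Lemma 6 equals $z^{1-p/s_l}c_\nu^{1/s_l}$.

For $|J|=1/M$, split $\sum_{\nu\ge0}b_J^\nu=B_J^0+B_J^1$, where $B_J^0$ contains the terms with $z>1$. On the range defining $B_J^l$ we have $z^{1-p/s_l}\le\min(z,1/z)^\epsilon$. Minkowski's inequality and Schur's test give
$$\int\sum_M\Big(\sum_{|J|=1/M}(B_J^l)^{a_l}\Big)^{s_l/a_l}\lesssim\sum_\nu c_\nu\lesssim\|f\|_p^p.\tag{4.3}$$

In case (V), since $s_l\le r$, (4.3) bounds $\int\|B^l\|_{\ell^r}^{s_l}$. Also $|E_0^*|+\|S_rg_0\|_2^2\lesssim\|f\|_p^p$. By (4.1) and Chebyshev's inequality, $|\{S_rf>3\}|\lesssim\|f\|_p^p$. The weak-type bound follows by homogeneity.

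In case (J), put $Y=\sum_l\#\{J:B_J^l>1\}$. Since $s_l/a_l=p/r\le1$, (4.3) gives $\int Y^{p/r}\lesssim\|f\|_p^p$. By (4.1), $X_3f\le(S_rg_\mu)^r+Y$ outside $E_\mu^*$. Hence
$$\int(X_3f)^{p/r}\lesssim\sum_{\mu\ge0}2^{\mu p}|\{X_3f\ge2^{\mu r}\}|\lesssim\sum_{\mu\ge0}\big(c_\mu+2^{\mu(p-2)}\|g_\mu\|_2^2\big)+\int Y^{p/r}.$$
This is $O(\|f\|_p^p)$, because $|g_\mu|\lesssim\min(2^\mu,\mathcal Mf)$ and $p<2$. Homogeneity gives all $\lambda$. ∎

## 5. The endpoint for $n=1$

Now $r>2$ and $p=r'$, so there is no room for the exponent $q$ of Section 4. We use the gain in (3.6) instead.

Apply the Calderón–Zygmund decomposition to $|f|^p$ at height $1$. This gives $f=g+\sum_Qh_Q$, with $h_Q$ supported on disjoint dyadic intervals $Q$, and
$$\|g\|_2^2+\sum|Q|\lesssim\|f\|_p^p,\qquad\int h_Q=0,\qquad\int|h_Q|^p\lesssim|Q|.$$
Put $h_k=\sum_{|Q|=2^k}h_Q$ and
$$U_{d,m}h=\Big(\sum_{j\ge1}\ \sum_{J\in\mathcal J(j,d,m)}o_J(A_jh)^r\Big)^{1/r}.$$
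For fixed $|J|$ and $d$, only $O(1)$ values of $j$ occur. So outside $\bigcup10Q$,
$$S_r(f-g)\lesssim\sum_{i\ge0}\sum_{d\in\mathbb Z}\Big(\sum_m(U_{d,m}h_{m-i})^r\Big)^{1/r}.$$
Proposition 4(i) handles $g$. The weak-type bound therefore follows from
$$\|U_{d,m}h_{m-i}\|_r^r\lesssim2^{-\epsilon(|d|+i)}\sum_{|Q|=2^{m-i}}|Q|.\tag{5.1}$$

By scaling and localization, we may assume that $m=0$ and that $h=h_{-i}$ is supported in a unit dyadic interval. Let $\varrho\le1$ be the total length of its intervals, so that $\|h\|_p^p\lesssim\varrho$. We prove decay in $d$ and decay in $i$ separately. Their geometric mean is (5.1).

**Decay in $d$.** Sum (3.6) over $j$ and interpolate with the trivial $L^1\to L^\infty(\ell^\infty)$ bound. This gives
$$\|U_{d,0}h\|_r\lesssim2^{-\epsilon|d|}\|h\|_p.\tag{5.2}$$
For $d\ge0$, the same holds with $\sup_J|A_jh|$ in place of $o_J(A_jh)$. Since $\|h\|_p^r\lesssim\varrho$, this is the required decay.

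**Decay in $i$.** By (3.2), it suffices to prove
$$\sum_jR\int_{\mathbb R}\int_0^1|A_{j,w}h(x)|^r\,dw\,dx\lesssim2^{-\epsilon i}\varrho,\tag{5.3}$$
since the same proof applies to $\tilde A$.

Cancellation gives $|A_{j,w}h|\lesssim R2^{-i}\varrho$. So the terms with $R\le2^{i/2}$ contribute $O(2^{-i(r-1)/2}\varrho)$.

For the other terms put $d_0=\lfloor i/2\rfloor$ and $D=2^{d_0}$. The intervals in $\mathcal J(j,d_0,0)$ tile $[0,1]$. For these intervals set
$$Y_{j,J}=\sup_J|A_jh|,\qquad Z_{j,J}=\Big(R\int_J|A_{j,w}h|^2dw\Big)^{1/2}.$$
By Hölder's inequality, the remaining part of (5.3) is at most $\|Y\|_{L^r(\ell^r)}^{r-2}\|Z\|_{L^r(\ell^r)}^2$. By (5.2), $\|Y\|_{L^r(\ell^r)}\lesssim D^{-\epsilon}$.

Let $I$ range over the dyadic intervals of length $1/D$. We claim that for every function $h$ and $1\le s\le2$,
$$\|Z\|_{L^{s'}(\ell^{s'})}^2\lesssim\sum_I|I|\Big(\frac1{|I|}\int_I|h|^s\Big)^{2/s}.\tag{5.4}$$
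For $s=2$ this follows from (3.3). For $s=1$, majorize $1_J$ by a smooth bump adapted to $J$, expand the square, and integrate by parts twice in $w$. The phase is $R2^{-\alpha w}(|x-y|^\alpha-|x-y'|^\alpha)$, with $|x-y|,|x-y'|\approx1$. We obtain
$$Z_{j,J}(x)^2\lesssim D\iint\frac{|h(y)||h(y')|\,dy\,dy'}{\big(1+D\big||x-y|-|x-y'|\big|\big)^2}\lesssim D\sum_I\|h\|_{L^1(I)}^2,$$
where the last step is Schur's test. Complex interpolation gives (5.4) for $1<s<2$.

For our $h$, each $I$ is at least as long as the intervals $Q$. Thus $|I|^{-1}\int_I|h|^p\lesssim1$. Since $2/p\ge1$, (5.4) gives $\|Z\|_{L^r(\ell^r)}^2\lesssim\|h\|_p^p\lesssim\varrho$. This proves (5.3), and with it the weak-type bound.

**The jump inequality.** The weak-type bound just proved holds for every $r>2$. It implies
$$|\{X_\lambda f\ge N/2\}|\lesssim\lambda^{-s}N^{1-s}\|f\|_s^s,\qquad1<s<2.$$
Choose $1<s_0<p<s_1<2$. For each dyadic $N\ge1$, split $f$ at height $\lambda N$. Since $p/r=p-1$,
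$$\begin{aligned}\lambda^p\int(X_{2\lambda}f)^{p/r}&\lesssim\lambda^p\sum_NN^{p-1}|\{X_{2\lambda}f\ge N\}|\\&\lesssim\sum_N\Big[(\lambda N)^{p-s_0}\int_{|f|>\lambda N}|f|^{s_0}+(\lambda N)^{p-s_1}\int_{|f|\le\lambda N}|f|^{s_1}\Big]\lesssim\|f\|_p^p.\end{aligned}$$
This completes the proof of Proposition 4. ∎

## 6. Lower bounds

### 6.1. Necessary conditions on $p$

Let $f\ge0$ be smooth and supported in the unit ball, with $\int f=1$. Take $x$ large in a cone on which $|\Omega|\gtrsim1$. If $c$ is small and $0<u\le c|x|^{1-\alpha}$, then
$$\big|\mathcal H^{(u)}f(x)-e^{iu|x|^\alpha}K(x)\big|\le|K(x)|/2.$$
The values $u=k\pi|x|^{-\alpha}$ in this range give $\gtrsim|x|$ jumps of size $\gtrsim|x|^{-n}$. Hence $V^r\mathcal Hf(x)\gtrsim|x|^{1/r-n}=|x|^{-n/p_r}$ on the cone. This proves the negative assertions of Theorem 1(a).

Taking $|x|\approx\rho\to\infty$ and $\lambda=c\rho^{-n}$ shows that (1.2) requires $p\ge p_r$. The remaining case of Theorem 1(b) is $(n,r)=(1,2)$ with $p\ge2$. It follows from the lower bound in Theorem 2, which we prove next.

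### 6.2. Tubes with a prescribed rate of compression

We modify Keich's construction [K] so that the compression grows linearly in time. Keich's sets have been used for related lower bounds in [LRS] and [BCRS]. Here the particular rate makes many dyadic ranges of $u$ produce jumps of one common size.

Let $T$ be a large power of $2$. Put $m=T^2$, $\delta=2^{-m}$, and $t_j=\sqrt{m+1-j}$ for $1\le j\le m+1$. For $\sigma\in\{0,1\}^m$ define
$$v_\sigma=1+\sum_j\sigma_j2^{-j},\qquad y_\sigma=-\sum_j\sigma_j2^{-j}t_j,$$
$$\mathcal T_\sigma=\{(x,t):1\le t\le T,\ |x-y_\sigma-v_\sigma t|\le\delta t\},\qquad\mu=\sum_\sigma1_{\mathcal T_\sigma}.$$

**Lemma 7.** The points $y_\sigma\in[-T,0]$ are $\delta/2$-separated. For a small absolute constant $c>0$, the set $E=\{(x,t):1\le t\le T,\ \mu(x,t)\ge ct^2\}$ has area $\gtrsim\log T$. Its slices satisfy $E_t\subset[-T,3T]$ and $|E_t|\lesssim1$.

*Proof.* Fix $t$, and choose $k\in\{1,\dots,m\}$ with $|t_k^2-t^2|\le1$. For $j>k$ we have $|t-t_j|\le(j-k+1)/t$. Moreover,
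$$y_\sigma+v_\sigma t=t+\sum_j\sigma_j2^{-j}(t-t_j).$$
So at time $t$, the tubes sharing their first $k$ digits lie in an interval of length $O(2^{-k}/t+\delta t)$. Therefore
$$|\{x:\mu(x,t)>0\}|\lesssim1/t+t2^{-t^2}\lesssim1/t.\tag{6.1}$$

Suppose that $\sigma$ and $\sigma'$ first differ at digit $k$, with $\sigma_k=1$. Put $S_j=\sum_{i\le j}(\sigma_i-\sigma_i')2^{-i}$ and $S=S_m=v_\sigma-v_{\sigma'}\ge\delta$. For $j\ge k$ we have $S_j\ge2^{-j}$, and hence $S\le S_j+2^{-j}\le2S_j$. Summation by parts gives
$$y_{\sigma'}-y_\sigma=\sum_{j=k}^mS_j(t_j-t_{j+1})\ge St_k/2.$$
This proves the separation.

Let $1\le\tau\le T/2$. If the two tubes meet at a time $t\in[\tau,2\tau]$, then $S(t_k/2-t)\le2\delta t\le2St$. So $t_k\le12\tau$, and
$$S\le2^{1-k}=\delta2^{t_k^2}\le\delta2^{144\tau^2}.$$
In this time range their intersection has area $O(\delta^2\tau^2/S)$. The slopes are distinct multiples of $\delta$. Summing over pairs as in Córdoba's argument [Co], we get
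$$\int_\tau^{2\tau}\!\!\int\mu^2\lesssim2^m\delta\tau^2\Big(1+\sum_{1\le l\le2^{144\tau^2}}\frac1l\Big)\lesssim\tau^4.$$

On the other hand, $\int_\tau^{2\tau}\int\mu=3\tau^2$. By (6.1), if $c$ is small, at least $\tau^2$ of this mass lies on $E$. By Cauchy–Schwarz, the part of $E$ with $\tau\le t\le2\tau$ has area $\gtrsim1$. Sum over dyadic $\tau$. The assertions about slices follow from the definitions and (6.1). ∎

### 6.3. The lower bound in Theorem 2

We may assume $K(t)=1/t$. Fix a nonzero $\chi\in C_c^\infty(-1/4,1/4)$ with $0\le\chi\le1$. For a small constant $c_0=c_0(\alpha)>0$ put
$$\Lambda=c_0\delta^{-2},\qquad u(t)=\Lambda t^{1-\alpha},\qquad f_\sigma(y)=\chi\Big(\frac{y-y_\sigma}\delta\Big)e^{i\alpha\Lambda v_\sigma^{\alpha-1}y}.$$
The functions $f_\sigma$ have disjoint supports. Let $\Delta_t=\mathcal H^{(u(t+\delta^2))}-\mathcal H^{(u(t))}$. We claim that
$$|\Delta_tf_\sigma(x)|\gtrsim\delta/t\qquad\text{for }(x,t)\in\mathcal T_\sigma.\tag{6.2}$$

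On the support of $f_\sigma$ we have $(x-y)/t=v_\sigma+O(\delta)$. Therefore
$$\Delta_tf_\sigma(x)=2i\int\chi\Big(\frac{y-y_\sigma}\delta\Big)e^{i\Phi(y)+i\vartheta(y)/2}\,\frac{\sin(\vartheta(y)/2)}{x-y}\,dy,$$
where
$$\Phi(y)=\alpha\Lambda v_\sigma^{\alpha-1}y+u(t)(x-y)^\alpha,\qquad\vartheta(y)=\big(u(t+\delta^2)-u(t)\big)(x-y)^\alpha.$$
Here $\Phi'=\alpha\Lambda\big(v_\sigma^{\alpha-1}-((x-y)/t)^{\alpha-1}\big)=O(\Lambda\delta)$, so $\Phi$ varies by $O(c_0)$ on the support. The function $\vartheta$ has constant sign, and $|\vartheta|\approx c_0$. So the argument of the integrand varies by $O(c_0)$, and (6.2) follows once $c_0$ is fixed small enough.

We now use random signs, as in [F], together with random translations. Let $z_1,\dots,z_T$ be uniform on $[-4T,4T]$, and let $\varepsilon_{l,\sigma}$ be random signs, all independent. Put
$$f=\sum_{l=1}^T\sum_\sigma\varepsilon_{l,\sigma}f_\sigma(\cdot-z_l).$$
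This function is supported in an interval of length $O(T)$. At each point, the number of nonzero summands is binomial with mean at most $1$. Hence $\mathbb E\|f\|_p^p\lesssim T$.

Fix $x\in[0,T]$ and $t\in[1,T]$. The probability that $x-z_l\in E_t$ for some $l$ is
$$1-\Big(1-\frac{|E_t|}{8T}\Big)^T\gtrsim|E_t|.$$
Condition on translations for which this occurs. By (6.2), $\Delta_tf(x)$ is then a Rademacher sum with variance $\gtrsim t^2(\delta/t)^2=\delta^2$. By the Paley–Zygmund inequality there is a deterministic $\lambda\approx\delta$ such that
$$\mathbb P(|\Delta_tf(x)|>\lambda)\gtrsim|E_t|.$$

Let $Y(x)=(2\delta^2)^{-1}|\{t\in[1,T]:|\Delta_tf(x)|>\lambda\}|$. Some coset of $2\delta^2\mathbb Z$ contains at least $Y(x)$ points of this set, and $u(t)$ is strictly monotone. So $Y\le\min(N_\lambda\mathcal Hf,8^m)$. By Lemma 7 and Hölder's inequality,
$$T\log T\lesssim\mathbb E\int_0^T\lambda^2Y\le T^{1-2/p}B_p(8^m)^2\,\mathbb E\|f\|_p^2\lesssim T\,B_p(8^m)^2.$$
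Since $\log T\approx\log\log8^m$ and $B_p$ is positive and nondecreasing, the lower bound follows. This also completes the proof of Theorem 1. ∎

## 7. The upper bound in Theorem 2

Throughout this section $n=1$. We use Hörmander's form of the Carleson–Sjölin theorem [H, Theorem 1.2]:

> Let $\Phi(x,w,y)$ be real and smooth, let $a\in C_c^\infty(\mathbb R^3)$, and assume that $\det\partial_{(x,w)}(\Phi_y,\Phi_{yy})\ne0$ on the support of $a$. If $q>4$ and $3/q+1/s=1$, then $g\mapsto\int e^{iR\Phi}a\,g(y)\,dy$ maps $L^s(\mathbb R)$ to $L^q(\mathbb R^2)$ with norm $O\big(R^{-2/q}(q/(q-4))^{1/4}\big)$.

Taking $q=4+1/\log R$ gives an $L^4\to L^4$ bound $O(R^{-1/2}(\log R)^{1/4})$. The constants are uniform over smooth bounded families with uniformly nonvanishing determinant.

Regard $A_j$ as an operator from $L^2(\mathbb R)$ to $L^2(\mathbb R^2,dx\,dw)$. It is bounded by (3.3).

**Lemma 8.** If $j-j'$ exceeds a fixed constant, then
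$$\|A_jA_{j'}^*\|_{L^4(\mathbb R^2)\to L^4(\mathbb R^2)}\lesssim j^{1/4}(R_jR_{j'})^{-1/2}.$$
The same holds with $\tilde A$ in either factor.

*Proof.* Put $\alpha'=\alpha/(\alpha-1)$. For $\zeta\neq0$, the phase $|t|^\alpha-t\zeta$ has a single critical point. It is nondegenerate, with critical value $\Theta(\zeta)=(1-\alpha)|\zeta/\alpha|^{\alpha'}$. A dyadic partition of unity gives
$$\widehat{K_j}(R\zeta)=R^{-1/2}\sum_{\kappa\in\mathbb Z}2^{-|\kappa|}\mu_{j,\kappa}(2^{-\kappa}\zeta),\qquad\mu_{j,\kappa}=e^{ic_\kappa R\Theta}a_{j,\kappa},$$
where the $a_{j,\kappa}$ are uniformly smooth and supported in $1/2\le|\zeta|\le2$. For $|\kappa|\le C$ this is stationary phase, with $c_\kappa=2^{\kappa\alpha'}$. For $|\kappa|>C$, integration by parts and $\widehat{K_j}(0)=0$ show that the rescaled piece and all its derivatives are $O(R^{-N}2^{-|\kappa|})$ for every $N$. In that case we may take $c_\kappa=1$.

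Fix $\kappa$ and $\kappa'$. After translating $w$ and $w'$, we must bound by $Cj^{1/4}$ the $L^4$ norm of the operator
$$H\mapsto\int Q_{w,w'}H(\cdot,w')\,dw',$$
where $Q_{w,w'}$ has multiplier $\mu_{j,\kappa}(2^w\xi)\overline{\mu_{j',\kappa'}(2^{w'}\xi)}$. This multiplier vanishes unless $|w-w'|\le2$. By Hölder's inequality in $w'$ and scaling, it suffices to prove
$$\|Q_{w,0}g\|_{L^4(dx\,dw)}\lesssim j^{1/4}\|g\|_4.$$

With $R=R_j$, the multiplier of $Q_{w,0}$ is $e^{iR\sigma(w)\Theta(\xi)}$ times a uniformly smooth amplitude supported where $|\xi|\approx1$ and $|w|\le2$. Here
$$\sigma(w)=c_\kappa2^{\alpha'w}-c_{\kappa'}R_{j'}/R_j.$$
If $j-j'$ is large, then $\sigma\approx1$ and $|\sigma'|\approx1$. By stationary phase, the convolution kernel at the point $Rz$ is
$$R^{-1/2}e^{iRv(w)|z|^\alpha}a(z,w)+O\big(R^{-2}(1+|z|)^{-2}\big),\qquad v=\sigma^{1-\alpha},$$
with $a$ uniformly smooth and supported where $|z|\approx1$.

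Dilate by $R$. The error term gives an operator of norm $O(R^{-1})$. The main term is $R^{1/2}$ times an oscillatory integral operator with phase $v(w)|x-y|^\alpha$. For this phase, Hörmander's determinant equals $-\alpha^2(\alpha-1)vv'|x-y|^{2\alpha-4}\ne0$. Localizing to unit intervals and applying his theorem finishes the proof. ∎

**Proposition 9.** Let $L\ge2$, $s>1$, and $b_J^Lf=\sum_{j\le L}o_{J+j}(A_jf)$. For every weight $\omega$, with $\mathcal M_s\omega=(\mathcal M\omega^s)^{1/s}$,
$$\lambda^2\int\#\{J:b_J^Lf>\lambda\}\,\omega\lesssim\log L\int|f|^2\mathcal M_s\omega.$$

*Proof.* **Step 1: reductions.** It suffices to prove the following statement for each $d\in\mathbb Z$. Suppose that the weights $\omega_m$ satisfy $|I|^{-1}\int_I\omega_m^s\le1$ for all dyadic $I$ of length $2^m$. Put
$$e_j=\sum_m\sum_{J\in\mathcal J(j,d,m)}\int_{\{o_J(A_jf)>\lambda\}}\omega_m.$$
Then
$$\lambda^2\sum_{j\le L}e_j\lesssim2^{-\epsilon|d|}\log L\,\|f\|_2^2.\tag{7.1}$$

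To see that this suffices, fix $\nu\in\mathbb Z$. Let $\omega_m$ be $2^{-\nu}\omega$ restricted to the dyadic intervals $I$ of length $2^m$ on which the $L^s$ average of $\omega$ lies in $(2^{\nu-1},2^\nu]$. Only the values of $f$ on the intervals $10I$ matter, and there $\mathcal M_s\omega\gtrsim2^\nu$. Multiplying (7.1) by $2^\nu$ and summing in $\nu$ gives its analogue with $\omega$ on the left and $\int|f|^2\mathcal M_s\omega$ on the right.

For each $J$ and $d$, only $O(1)$ terms of $b_J^Lf$ occur. We can now sum in $d$, because $L^{2,\infty}$ of $\omega\,dx$ times counting measure is normable.

**Step 2: a single $j$.** For $1\le\sigma<s$,
$$\sum_m\sum_{J\in\mathcal J(j,d,m)}\int o_J(A_jg)^2\,\omega_m^\sigma\lesssim2^{-\epsilon|d|}\|g\|_2^2.\tag{7.2}$$
To prove this, fix $m$ and replace $g$ by $P_kg$. With $\sigma=s$, (3.2) and (3.4) give the bound $C\|P_kg\|_2^2$. With $\sigma=0$, (3.6) gives the additional factor $2^{-|d|/4-|k+m-\alpha j|/2}$. Apply Hölder's inequality and sum over $k$ and $m$.

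Fix $\sigma\in(1,s)$. Where $\omega_m>L^{1/(\sigma-1)}$, we have $\omega_m\le L^{-1}\omega_m^\sigma$. By (7.2), this part of the weights satisfies (7.1). So we may assume $\omega_m\le L^C$.

**Step 3: almost orthogonality of the level sets.** For each pair $(x,J)$ counted in $e_j$, choose measurably a functional
$$F\mapsto c\,(F(w)-F(w')),\qquad|c|=1,\quad w,w'\in J,$$
whose value on $A_jf(x)$ exceeds $\lambda$. If $|J|=1$, use $F\mapsto2cF(w)$ instead. Let $W_jg(x,J)$ be its value on $A_jg(x)$, and put $W_jg=0$ at all other pairs. Define $g_j\in L^2$ by
$$\langle g,g_j\rangle=\sum_m\sum_{J\in\mathcal J(j,d,m)}\int W_jg(x,J)\,\omega_m(x)\,dx.$$
By construction and (7.2), $e_j$ is finite and
$$\lambda e_j\le\langle f,g_j\rangle,\qquad\|g_j\|_2^2\lesssim2^{-\epsilon|d|}e_j.\tag{7.3}$$

By (3.1) and the identity preceding it,
$$W_jg(x,J)=R\int_J\big(\vartheta A_{j,w}g(x)+\tilde\vartheta\tilde A_{j,w}g(x)\big)\,dw.$$
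The coefficients $\vartheta,\tilde\vartheta$ are bounded by $2$. For each $(x,J)$ they are supported in a set of $w$ of measure at most $2/R$. Hence $g_j=A_j^*H_j+\tilde A_j^*\tilde H_j$, where
$$\|H_j\|_q+\|\tilde H_j\|_q\lesssim L^CR_j^{1-1/q}e_j^{1/q},\qquad4/3\le q\le4.$$
For $j-j'$ large, apply Lemma 8 with $H_{j'}\in L^4$ and $H_j\in L^{4/3}$, and likewise for the terms with tildes. This gives
$$|\langle g_{j'},g_j\rangle|\lesssim L^C(R_{j'}/R_j)^{1/4}e_{j'}^{1/4}e_j^{3/4}.$$
Together with (7.3), we obtain for all $j,j'\le L$
$$|\langle g_{j'},g_j\rangle|\lesssim\min\big(2^{-\epsilon|d|},\,L^C2^{-\alpha|j-j'|/4}\big)(e_j+e_{j'}).$$
Therefore
$$\Big\|\sum_{j\le L}g_j\Big\|_2^2\lesssim2^{-\epsilon|d|}(\log L+|d|)\sum_{j\le L}e_j.$$
Since $\lambda\sum_je_j\le\|f\|_2\|\sum_jg_j\|_2$, this proves (7.1). ∎

**End of the proof of Theorem 2.** For $p=2$, take $\omega=1$ in Proposition 9. For $p>2$, dualize against $\omega\in L^{(p/2)'}$, with $1<s<(p/2)'$. By Lemma 3, the terms $j\le L$ of (2.1) together satisfy (1.2) for $r=2$ with constant $O(\sqrt{\log L})$. The term $\mathcal L_w$ satisfies it with constant $O(1)$.

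For the tail $j>L$, use the trivial inequality
$$\lambda\min(N_\lambda(F),N)^{1/2}\le2\sqrt N\sup|F|.$$
By (3.7), applied with any $r>2$, the tail contributes $O(\sqrt N\,2^{-\epsilon L})\|f\|_p$. Taking $L$ to be a large multiple of $\log N$ gives $B_p(N)\lesssim\sqrt{\log\log N}$. ∎
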